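# Universal Variational Quantum Computation with an Optimal Number of Expected Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biamonte showed that the output of any $L$-gate quantum circuit can be prepared by minimising $\mathcal O(L^2)$ Pauli expected values, using $\mathcal O(\log L)$ slack qubits. Larger clock registers reduce this count to $\mathcal O(L)$, but still spend a term on every gate. We show that far fewer expected values than gates can suffice, and we determine how many are needed. Let the circuit act on $n$ qubits and have description length $B$, where $B=L\log n$ for a finite gate set and $B=L\log(L/\epsilon)$ for arbitrary two-qubit gates at accuracy $\epsilon$. Our first objective function has $\mathcal O(N+B/N)$ terms on any number $N\ge n+\mathcal O(\log L)$ of qubits. Our second has $\mathcal O(n+\sqrt B)$ terms, is frustration free, and has gap $\Omega(\epsilon/B^2)$ without large penalties. Both store the circuit in many-body Pauli strings, which a small fixed processor reads one bit at a time. For circuits of polynomial size, a counting argument shows that both term counts are optimal up to constant factors.

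---

A variational quantum algorithm prepares a state, estimates a list of Pauli expected values, and adjusts the preparation to lower their weighted sum [1, 2]. Biamonte [3] proved that this model is universal and identified the length of the list, called the *cardinality*, as its central resource. His construction expands a Feynman–Kitaev Hamiltonian [4, 5] with a binary clock in the Pauli basis. Each of its $L$ clock transitions contributes $\mathcal O(L)$ terms.

Other clocks trade qubits for terms. The unary clock [5] needs only $\mathcal O(1)$ terms per gate. The compressed clocks of Jordan [6] and of Chia, Hasegawa, Le Gall and Shen [7] keep every term local while using fewer qubits. All of these give each gate its own term. The table compares them with our results.

| Construction | Slack qubits | Worst-case cardinality |
|---|---|---|
| Binary clock [3] | $\mathcal O(\log L)$ | $\mathcal O(L^2)$ |
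| Unary clock [5] | $\mathcal O(L)$ | $\Theta(L)$ |
| Compressed clocks, fixed $d$ [6, 7] | $\mathcal O(L^{1/d})$ | $\Omega(L)$ |
| Theorem 1 | $\mathcal O(\log L)$ | $\mathcal O(n+B/n)$ |
| Theorem 2 | $\mathcal O(\sqrt B)$ | $\mathcal O(n+\sqrt B)$ |

For example, a Clifford+$T$ circuit with $n^2/\log n$ gates needs only $\mathcal O(n)$ expected values and $\mathcal O(\log n)$ slack qubits. A product state already needs $n$ expected values.

Reducing the number of terms in a Hamiltonian has also been studied as sparsification [8, 9]. For our problem, terms of bounded weight cannot beat the linear count (Theorem 3). We use instead the fact that a Pauli string of any weight is one expected value, measurable qubit by qubit, whose label holds a number of bits proportional to the number of qubits.

Programs have previously been stored in the state of a register [10] and in the digits of a coupling constant [11]. Hastings and Schmidhuber showed that commutation relations alone support QMA-hard problems [12]. Our readout adapts the borrowed-qubit identity of Barenco *et al.* [13]. Its arrangement in rows and columns follows the table lookup of Low, Kliuchnikov and Schaeffer [14], who obtained a square-root trade-off and a counting bound for the number of $T$ gates. We also use weighted history states [15, 16], Gray codes [17], and the projection argument of Kempe, Kitaev and Regev [18]. The new step is to turn such a lookup into a Hamiltonian with only $\mathcal O(1)$ Pauli terms per row and per column, even on a logarithmic clock.

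**Structure.** After fixing definitions, we build a history state for a stored program and derive the trade-off between qubits and cardinality. We then give a frustration-free version, followed by the matching lower bounds. Proofs that do not follow their statements are in the Supplementary Materials.

## I. VARIATIONAL QUANTUM COMPUTATION

The target $|\psi\rangle=U_L\cdots U_1|0\rangle^{\otimes n}$ is prepared on $n$ *data* qubits by gates acting on at most two qubits. We assume $2\le n\le L$, padding with identities if necessary, and $2^{-n}\le\epsilon\le1/4$. Logarithms are to base two, and $P_y=|y\rangle\langle y|$ for $y\in\{0,1\}$.

**Definition 1 (Description Length).** Set $B=L\log n$ if the gates come from a fixed finite set, and $B=L\log(L/\epsilon)$ if they are arbitrary. In both cases $L\le B\le2L^2$.

**Definition 2 (Cardinality).** Expand a Hermitian operator in Pauli strings as $\mathcal H=\sum_\sigma c_\sigma\sigma$. Its cardinality is the number of non-zero coefficients, and $\|\mathcal H\|_1=\sum_\sigma|c_\sigma|$.

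**Definition 3 (Certifying Objective Function).** Let $\mathcal H$ act on the data and on some slack qubits. Given a *margin* $\eta>0$, a state $\rho$ is *accepted* if $\operatorname{Tr}\mathcal H\rho\le2\eta$. We say that $\mathcal H$ *certifies* $|\psi\rangle$ to accuracy $\epsilon$ if

1. some state has energy at most $\eta$, and
2. the data marginal of every accepted state is within trace distance $\epsilon$ of $|\psi\rangle$.

The *condition number* is $\kappa=\|\mathcal H\|_1/\eta$.

Sampling terms with probability proportional to $|c_\sigma|$ estimates the energy to within $\eta/3$ in $\mathcal O(\kappa^2)$ shots, by Hoeffding's inequality. As in [3], a *variational sequence* is an explicit gate sequence that prepares a trial state. The following variant of the stability lemma of [3] is our tool for proving certification.

**Lemma 1 (Stability).** *Let $|\Phi\rangle$ be a unit vector whose data marginal is within trace distance $\epsilon/2$ of $|\psi\rangle$. Suppose that, for some $\Delta>0$,*
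$$
\mathcal H\ge\Delta\,(\mathbb 1-|\Phi\rangle\langle\Phi|),\qquad \langle\Phi|\mathcal H|\Phi\rangle\le\eta:=\epsilon^2\Delta/8. \tag{1}
$$
*Then $\mathcal H$ has a non-degenerate ground state and gap at least $\Delta-\eta$. It accepts $|\Phi\rangle$ and certifies $|\psi\rangle$ to accuracy $\epsilon$ with margin $\eta$.*

### A. Storing a circuit in Pauli strings

**Theorem 1 (Stored Program Construction).** *There is a constant $c_0$ with the following property. For every circuit and every $N\ge n+c_0\log L$, there is an objective function $\mathcal H\ge0$ on $N$ qubits, of cardinality*
$$
\mathcal O(N+B/N),
$$
*that certifies $|\psi\rangle$ to accuracy $\epsilon$. It has a non-degenerate ground state, gap $\Omega(\epsilon/B^2)$, and $\|\mathcal H\|_1,\kappa\le\operatorname{poly}(N,L,1/\epsilon)$. A variational sequence of $\mathcal O(B\log^3L)$ two-qubit gates prepares an accepted state.*

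We prove the theorem through five lemmas. The first moves all dependence on the circuit into a bit string. Adjoin a *pointer* of $\ell=\lceil\log n\rceil$ qubits and two *buffer* qubits. An *addressed swap* exchanges a given buffer with the data qubit named by the pointer, and does nothing if the pointer is out of range.

**Lemma 2 (Fixed Instruction List).** *There is a list of unitaries $I_0,\dots,I_{w-1}$, with $w=\mathcal O(B/L)$ a power of two, consisting of $X$ on each pointer qubit, the two addressed swaps, and gates on the buffers, with the following property. For every circuit there are bits $a_0,\dots,a_{4wL-1}$ such that applying*
$$
(I_{\tau\bmod w})^{a_\tau},\qquad \tau=0,1,\dots,4wL-1,
$$
*to the all-zero state leaves the data in a pure state $|\psi'\rangle$ within trace distance $\epsilon/4$ of $|\psi\rangle$. The pointer is in a known basis state throughout.*

Fix an integer $M$ with $n\le M\le3B$, and put
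$$
m=M+B/M.
$$
Since $m\ge\max\{n,2\sqrt B\}$, both $\log L$ and $w=\mathcal O(n+\log L)$ are $\mathcal O(m)$. The *memory* consists of the data and $M-n$ slack qubits.

Let $C$ be the largest power of two not exceeding $M$. Let $R\ge1$ be the least power of two with $RC\ge4wL$. Then $R+C=\mathcal O(m)$ and $RC=\mathcal O(B)$. Pad the program with zeros to length $RC$, and write $\tau=rC+c$ with $0\le c<C$. Row $r$ of the program is stored as a single Pauli string on the memory,
$$
S_r=\bigotimes_{c=0}^{C-1}X_c^{\,a_{rC+c}}.
$$

Adjoin a readout qubit $f$, and let $\Gamma_c$ be the CNOT from memory qubit $c$ to $f$. Since $S_r\Gamma_cS_r=\Gamma_cX_f^{a_\tau}$, we have
$$
S_r\Gamma_cS_r\Gamma_c=X_f^{a_\tau}. \tag{2}
$$
This is an operator identity. It reads a program bit whatever state the memory holds, and it leaves that state unchanged.

For each $\tau$, define sixteen steps $V_{\tau,0},\dots,V_{\tau,15}$. In order of application they are
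$$
\Gamma_c,\ S_r,\ \Gamma_c,\ S_r,\quad \mathrm{ctrl}_f(I_{\tau\bmod w}),\quad \Gamma_c,\ S_r,\ \Gamma_c,\ S_r, \tag{3}
$$
followed by seven identities. If $f$ starts in $|0\rangle$, these steps apply $(I_{\tau\bmod w})^{a_\tau}$ and return $f$ to $|0\rangle$. We call the memory, pointer, buffers and $f$ together the *work register*.

The clock has $T=64RC=2^K$ values. We split each value into fields,
$$
t=32RC\,u+32\tau+2j+e,\qquad u,e\in\{0,1\},\quad 0\le\tau<RC,\quad 0\le j<16.
$$
The step from $t$ to $t+1$ applies $W_t=V_{\tau,j}$ if $u=e=0$, and $W_t=\mathbb 1$ otherwise. If $t_0,\dots,t_{K-1}$ are the binary digits of $t$, least significant first, then the clock qubits hold the Gray code $g(t)$, with bits $g_i=t_i\oplus t_{i+1}$ and $t_K=0$.

Set $\mu_t=1$ for $t<T/2$ and $\mu_t=\mu:=4/\epsilon$ otherwise. The normalised history state is
$$
|\mathrm{hist}\rangle\propto\sum_{t=0}^{T-1}\sqrt{\mu_t}\,|g(t)\rangle\otimes W_{t-1}\cdots W_0|0\cdots0\rangle .
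$$
It is annihilated by
$$
\mathcal H_0=|g(0)\rangle\langle g(0)|\otimes\sum_{i\in\text{work}}P_1^{(i)}+\sum_{t=0}^{T-2}A_t^\dagger A_t, \tag{4}
$$
where
$$
A_t=\sqrt{\mu_t/\mu_{t+1}}\;\langle g(t+1)|\otimes\mathbb 1-\langle g(t)|\otimes W_t .
$$

**Lemma 3 (Gap and Output).** *With $\Delta=2/((1+\mu)T^2)=\Omega(\epsilon/B^2)$,*
$$
\mathcal H_0\ge\Delta\,(\mathbb 1-|\mathrm{hist}\rangle\langle\mathrm{hist}|).
$$
*The data marginal of $|\mathrm{hist}\rangle$ is within trace distance $\epsilon/2$ of $|\psi\rangle$.*

**Lemma 4 (Preparation).** *The state $|\mathrm{hist}\rangle$ can be prepared exactly by $\mathcal O(B\log^3L)$ two-qubit gates, without further qubits.*

The sum (4) has more steps than the original circuit. However, each operation in (3) depends on only one of $r$, $c$ and $\tau\bmod w$, so equal steps can be summed together.

Call the clock qubits $g_1,\dots,g_{K-1}$ and the pointer qubits *address qubits*. Their number is $k=K-1+\ell$, so $2^k=\mathcal O(B^2)$. A *pattern* is a product of projectors $P_0$ and $P_1$ on a subset of the address qubits.

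**Definition 4 (Addressed Term).** An addressed term is a product $Qh$ in which

1. $Q$ is a pattern;
2. $h\ge0$ has cardinality $\mathcal O(1)$ and $\|h\|_1=\mathcal O(1)$;
3. $h$ commutes with $Z$ on every address qubit, except possibly one on which $Q$ acts trivially.

The term is *moving* if there is such an exception, and *static* otherwise.

**Lemma 5 (Grouping).** *$\mathcal H_0$ is a sum of $\mathcal O(m)$ static terms and $\mathcal O(\log L)$ moving terms.*

A pattern can still contain $2^k$ Pauli strings. We remove this cost by encoding each address qubit into two.

**Lemma 6 (Projector Gadget).** *Let $E|0\rangle=|0\rangle|0\rangle$ and $E|1\rangle=|1\rangle|+\rangle$, and let $\mathcal E$ apply $E$ to every address qubit. There is a Hermitian $\mathcal V$, with cardinality $\mathcal O(m)$ and $\|\mathcal V\|_1=\mathcal O(m)$, such that $\mathcal E^\dagger\mathcal V\mathcal E=\mathcal H_0$.*

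*Proof.* Direct calculation gives $E^\dagger E=\mathbb 1$ and
$$
\begin{gathered}
E^\dagger(\mathbb 1\otimes Z)E=P_0,\qquad E^\dagger(\mathbb 1\otimes X)E=P_1,\qquad E^\dagger(Z\otimes\mathbb 1)E=Z,\\
E^\dagger(X\otimes\mathbb 1)E=X/\sqrt2,\qquad E^\dagger(Y\otimes\mathbb 1)E=Y/\sqrt2 .
\end{gathered}
$$
Let $Qh$ be an addressed term and $\sigma$ a Pauli string of $h$. On each qubit fixed by $Q$, the string $\sigma$ is $\mathbb 1$ or $Z$. Hence $Q\sigma$ is, up to sign, a tensor product of Pauli matrices and projectors $P_y$, with at most one $X$ or $Y$ on the address qubits. The identities above express it as $\pm1$ or $\pm\sqrt2$ times $\mathcal E^\dagger\sigma'\mathcal E$, for a single Pauli string $\sigma'$. Summing over the terms of Lemma 5 gives $\mathcal V$. ∎

*Proof of Theorem 1.* Let $\mathcal F$ be the sum of the $k$ commuting two-qubit projectors $\mathbb 1-EE^\dagger$. It has cardinality $\mathcal O(k)$ and satisfies $\mathcal F\mathcal E=0$ and $\mathcal F\ge\mathbb 1-\mathcal E\mathcal E^\dagger$. Put $v=\|\mathcal V\|_1$ and $\eta=\epsilon^2\Delta/8$, and define
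$$
\mathcal H=\mathcal V+J\mathcal F+\eta\mathbb 1,\qquad J=1+v+v^2/\eta .
$$
The state $|\Phi\rangle=\mathcal E|\mathrm{hist}\rangle$ has energy exactly $\eta$.

Split any vector as $\phi=\phi_1+\phi_2$, with $\phi_1=\mathcal E\mathcal E^\dagger\phi$. Since $2v\|\phi_1\|\|\phi_2\|\le\eta\|\phi_1\|^2+(v^2/\eta)\|\phi_2\|^2$,
$$
\begin{aligned}
\langle\phi|\mathcal H|\phi\rangle
&\ge\langle\phi_1|\mathcal V|\phi_1\rangle-2v\|\phi_1\|\|\phi_2\|+(J-v)\|\phi_2\|^2+\eta\|\phi_1\|^2\\
&\ge\langle\phi|\mathcal E\mathcal H_0\mathcal E^\dagger|\phi\rangle+\|\phi_2\|^2\\
&\ge\Delta\left(\|\phi\|^2-|\langle\Phi|\phi\rangle|^2\right).
\end{aligned}
$$
The last line uses Lemma 3 and $\Delta\le1$. Thus (1) holds. The operator $\mathcal H$ acts on $M+\mathcal O(\log L)$ qubits, has cardinality $\mathcal O(m)$, and has $\|\mathcal H\|_1=\mathcal O(m^2B^2\epsilon^{-3}\log L)$.

Now choose
$$
M=n+\min\{\lfloor(N-n)/2\rfloor,\ \lceil\sqrt B\rceil\}.
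$$
For large enough $c_0$, the construction fits in $N$ qubits. Either $M\ge N/2$ or $\sqrt B\le M\le N$, so $m=\mathcal O(N+B/N)$. Add a term $P_1$ for each unused qubit and extend $|\Phi\rangle$ by zeros, which preserves (1). Lemma 1 now gives the gap and certification. The variational sequence is that of Lemma 4, followed by $k$ controlled Hadamard gates. ∎

### B. Removing the large penalty

The penalty $J$ makes the condition number in Theorem 1 a large polynomial. A different encoding of the address qubits avoids this.

**Theorem 2 (Frustration-Free Construction).** *Let $M$ and $d$ be integers with $n\le M\le3B$ and $8\le d\le8+\log B$, and put $m=M+B/M$. There is a frustration-free objective function on $M+\mathcal O(dB^{4/d})$ qubits with*
$$
\text{cardinality }\ \mathcal O(2^dm),\qquad \|\mathcal H\|_1=\mathcal O(m),\qquad \text{gap }\ \Omega(\epsilon/B^2).
$$
*It certifies $|\psi\rangle$ to accuracy $\epsilon$ with $\kappa=\mathcal O(mB^2/\epsilon^3)$. Its ground state is non-degenerate, has energy zero, and is prepared exactly by $\mathcal O(B\log^3L)$ two-qubit gates.*

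Two choices of parameters are of particular interest.

- Taking $M=n+\lceil\sqrt B\rceil$ and $d=8$ gives cardinality $\mathcal O(n+\sqrt B)$ with $\mathcal O(\sqrt B)$ slack qubits.
- Taking $M=n$ and $d=8+\lfloor\delta\log B\rfloor$, for fixed $0<\delta\le1$, gives cardinality $\mathcal O(B^\delta(n+B/n))$ with $\mathcal O_\delta(\log L)$ slack qubits.

Divide the address qubits into at most $d$ blocks of at most $b=\lceil k/d\rceil$ qubits. For every non-trivial pattern $q$ supported within one block, adjoin a *flag* qubit. Let $\mathcal E$ now be the isometry that, on each address basis state, writes the value of every such $q$ into its flag.

**Lemma 7 (Flag Encoding).** *Each static term $Qh$ has a replacement $\widetilde h\ge0$ with $\widetilde h\,\mathcal E=\mathcal E\,Qh$, cardinality $\mathcal O(2^d)$, and $\|\widetilde h\|_1=\mathcal O(1)$. The same holds for moving terms, with both bounds multiplied by $2^b$. The range of $\mathcal E$ is the common kernel of a set of diagonal projectors, one per flag, each acting on at most three qubits.*

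*Proof of Theorem 2.* Since $2^k=\mathcal O(B^2)$ and $2\log3<3.2$, the number of flags is at most $d\,3^b=\mathcal O(dB^{3.2/d})$. Together with $\log B\le dB^{4/d}$, this gives the qubit count. In the stated range of $d$, the number of flags and the quantity $2^b\log L$ are both $\mathcal O(\sqrt B)$, and hence $\mathcal O(m)$.

Let $\mathcal V$ be the sum of the replacements of the terms in Lemma 5, and let $\mathcal F$ be the sum of the projectors in Lemma 7. Then $\mathcal H=\mathcal V+\mathcal F$ has the stated cardinality and norm.

Because $\mathcal H\mathcal E=\mathcal E\mathcal H_0$, both the range of $\mathcal E$ and its orthogonal complement are invariant. On the range, $\mathcal H$ is a copy of $\mathcal H_0$. On the complement, $\mathcal V\ge0$ and $\mathcal F\ge1$. Lemma 3 therefore gives (1) with $|\Phi\rangle=\mathcal E|\mathrm{hist}\rangle$, and Lemma 1 applies.

Every summand of $\mathcal H$ is non-negative and $\mathcal H|\Phi\rangle=0$, so $\mathcal H$ is frustration free. To prepare $|\Phi\rangle$, apply Lemma 4 and then compute the flags in order of increasing support, at $\mathcal O(1)$ gates each. ∎

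### C. A matching lower bound

**Theorem 3 (Optimality).** *Let $n$ be sufficiently large and $n\le L\le2^{n/3}$. Consider either all circuits of at most $L$ Hadamard, $\pi/8$ and CNOT gates or, if $L\le\operatorname{poly}(n)$, all circuits of at most $L$ arbitrary two-qubit gates. Suppose that each output is certified to accuracy $\epsilon$ by an objective function with cardinality at most $m_\star$ and condition number at most $\kappa$, where $\kappa\ge2$.*

1. *If the objective functions act on $N$ qubits, then $m_\star=\Omega(B/(N+\log\kappa))$. If also their ground states are non-degenerate and $\log\kappa=\mathcal O(N)$, then $m_\star=\Omega(N+B/N)$.*
2. *If $\log\kappa=\mathcal O(n+\sqrt B)$, then $m_\star=\Omega(n+\sqrt B)$, for any number of slack qubits and any degeneracy.*
3. *If they act on $N$ qubits, every Pauli string has weight at most $\omega$, and $N,L,\kappa\le\operatorname{poly}(n)$, then $m_\star=\Omega(L/\omega)$.*

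Parts 1 and 2 allow exponentially large condition numbers, and our constructions satisfy their hypotheses. Hence, for these circuit families, the optimal cardinality is $\Theta(N+B/N)$ for every $N\ge n+c_0\log L$, and $\Theta(n+\sqrt B)$ when slack is unrestricted. Part 3 shows that many-body terms are necessary to go below the linear count.

**Lemma 8 (Packing).** *Each circuit family in Theorem 3 has $2^{\Omega(B)}$ outputs with pairwise trace distance greater than $2\epsilon$.*

*Proof of Theorem 3.* Take an objective function for each state in Lemma 8, and rescale it so that $\eta=1$. Its coefficients then lie in $[-\kappa,\kappa]$. Rounding each to the nearest multiple of $1/m_\star$ changes the operator by at most $1/2$ in norm.

If two objective functions have the same rounding, they differ by at most $1$ in norm. A state of energy at most $1$ for the first is then accepted by both, so their targets are within $2\epsilon$. The roundings are therefore distinct. If $\Sigma$ is the number of available Pauli strings, counting roundings gives
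$$
m_\star\left[\log\Sigma+\log(2\kappa m_\star+2)\right]=\Omega(B). \tag{5}
$$

*Part 1.* Here $\Sigma=4^N$, and we may assume $m_\star\le4^N$. Equation (5) gives the first claim.

Suppose next that $m_\star<N$. The Pauli strings commuting with every term of $\mathcal H$ form a subspace of $\mathbb F_2^{2N}$ of dimension greater than $N$. This subspace contains two anticommuting strings. Both preserve every eigenspace of $\mathcal H$, so every eigenvalue is degenerate. Non-degeneracy thus forces $m_\star\ge N$, which gives the second claim.

*Part 2.* If $m_\star<n$, the same dimension count gives anticommuting strings $\sigma,\sigma'$ on the data that commute with $\mathcal H$. Conjugating an accepted state by $\sigma$ gives another accepted state. Hence $|\psi\rangle$ and $\sigma|\psi\rangle$ are within trace distance $2\epsilon$, and $\langle\psi|\sigma|\psi\rangle^2\ge1-4\epsilon^2\ge3/4$. The same holds for $\sigma'$. This is impossible, because the squared expected values of two anticommuting strings sum to at most one. So $m_\star\ge n$.

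The slack parts of the terms span a binary space of dimension at most $m_\star$. By symplectic Gram–Schmidt, a Clifford unitary on the slack moves them all onto at most $m_\star$ qubits. This preserves the cardinality, $\|\mathcal H\|_1$ and certification. After removing or adding idle qubits we may take $N=n+m_\star$. The first claim of part 1 then gives $m_\star(m_\star+\sqrt B)=\Omega(B)$, so $m_\star=\Omega(\sqrt B)$.

*Part 3.* Here $\Sigma\le(4N)^\omega$, and we may assume $m_\star\le L$. The bracket in (5) is then $\mathcal O(\omega\log n)$, while $B\ge L\log n$. ∎

## II. DISCUSSION

The number of expected values needed for universal variational computation is set by two constraints. There must be at least one term per qubit, and the labels of the terms must together describe the circuit. Theorems 1 and 3 show that, up to constants, nothing more is needed once logarithmic slack is available. For polynomial-size circuits at fixed accuracy, the $\mathcal O(L^2)$ bound of [3] falls to $\mathcal O(n+L\log n/n)$ with the same order of slack, and to $\Theta(n+\sqrt{L\log n})$ with unrestricted slack.

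Cardinality is distinct from the number of shots. At fixed accuracy, the usual clock Hamiltonians have $\|\mathcal H\|_1=\mathcal O(L)$ and gap $\Omega(L^{-2})$, which gives $\kappa=\mathcal O(L^3)$. The bound on $\kappa$ in Theorem 1 is a larger polynomial. Both highlighted cases of Theorem 2 have $\kappa=o(L^3)$ when $n^{1+\Omega(1)}\le L\le\operatorname{poly}(n)$. As in [3], the accepted state is obtained from the circuit itself, and we make no claim that a classical optimiser finds it from an arbitrary starting point.

Two questions remain open. The first is whether a frustration-free objective function with $\|\mathcal H\|_1=\mathcal O(n+B/n)$ can attain the optimal cardinality with logarithmic slack, which would remove the factor $B^\delta$. The second is whether polynomial cardinality and condition number are possible for all circuits with $o(\log L)$ slack qubits.

## Supplementary Materials

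**Proof of Lemma 1.** By the min–max principle, the lowest eigenvalue of $\mathcal H$ is at most $\eta$ and the second is at least $\Delta$. An accepted state $\rho$ satisfies
$$
1-\langle\Phi|\rho|\Phi\rangle\le2\eta/\Delta=\epsilon^2/4,
$$
so it is within trace distance $\epsilon/2$ of $|\Phi\rangle$. Tracing out the slack does not increase this distance, and the triangle inequality completes the proof. ∎

**Proof of Lemma 2.** We first choose two-qubit gates $G_1,\dots,G_p$ such that each circuit gate is, to sufficient accuracy, a product of some of them in the listed order. For a finite gate set, list the set itself.

For arbitrary gates we use the canonical decomposition [19]. Up to a phase, every two-qubit unitary is $e^{i(\alpha XX+\beta YY+\gamma ZZ)}$, preceded and followed by single-qubit gates. With Euler angles, this is a product of fifteen rotations $e^{i\theta\sigma}$ about a fixed sequence of Pauli strings, with $0\le\theta<2\pi$. Truncating each $\theta/2\pi$ to $y$ binary digits changes the whole circuit by at most $30\pi L2^{-y}$ in norm. This is at most $\epsilon/4$ for some $y=\mathcal O(\log(L/\epsilon))$. We list one rotation for each digit of each angle, so $p=15y$.

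The instruction list consists, in order, of the $\ell$ pointer flips, the two addressed swaps, $G_1,\dots,G_p$ on the buffers, and identities up to the next power of two. A gate on data qubits $i,i'$ takes four passes through the list:

1. Set the pointer to $i$ and swap with the first buffer.
2. Set the pointer to $i'$, swap with the second buffer, and apply the required gates to the buffers.
3. Swap with the second buffer.
4. Set the pointer to $i$ and swap with the first buffer.

The pointer is always known, so it is set by flipping the appropriate bits. The buffers return to zero after each gate. The bits $a_\tau$ record which instructions are used. ∎

**Proof of Lemma 3.** Write an arbitrary vector as
$$
\phi=\sum_t\sqrt{\mu_t}\,|g(t)\rangle\otimes W_{t-1}\cdots W_0\,\chi_t ,
$$
and let $\chi$ be the projection of $\chi_0$ onto $|0\cdots0\rangle$. We have $\|A_t\phi\|^2=\mu_t\|\chi_{t+1}-\chi_t\|^2$ and $\mu_t\ge1$. Therefore
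$$
\langle\phi|\mathcal H_0|\phi\rangle\ge\|\chi_0-\chi\|^2+\sum_{t=0}^{T-2}\|\chi_{t+1}-\chi_t\|^2 .
$$
By Cauchy–Schwarz, $\|\chi_t-\chi\|^2\le T\langle\phi|\mathcal H_0|\phi\rangle$ for every $t$.

Replacing every $\chi_t$ by $\chi$ gives a multiple of $|\mathrm{hist}\rangle$. Hence
$$
\|\phi\|^2-|\langle\mathrm{hist}|\phi\rangle|^2\le\sum_t\mu_t\|\chi_t-\chi\|^2\le\frac{(1+\mu)T^2}{2}\,\langle\phi|\mathcal H_0|\phi\rangle ,
$$
which is the operator inequality.

For $t\ge T/2$ the data are in the state $|\psi'\rangle$. The remaining clock values have total probability $1/(1+\mu)\le\epsilon/4$. The data marginal is thus within $\epsilon/4$ of $|\psi'\rangle$, and within $\epsilon/2$ of $|\psi\rangle$. ∎

**Proof of Lemma 4.** Let $\Psi_\tau$ be the state of the work register after the first $\tau$ program bits have been executed. By (2), the states after $0,1,\dots,9$ of the steps (3) are
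$$
\begin{gathered}
\Psi_\tau,\quad \Gamma_c\Psi_\tau,\quad S_r\Gamma_c\Psi_\tau,\quad S_rX_f^{a_\tau}\Psi_\tau,\quad X_f^{a_\tau}\Psi_\tau,\\
X_f^{a_\tau}\Psi_{\tau+1},\quad \Gamma_cX_f^{a_\tau}\Psi_{\tau+1},\quad S_r\Gamma_cX_f^{a_\tau}\Psi_{\tau+1},\quad S_r\Psi_{\tau+1},\quad \Psi_{\tau+1}.
\end{gathered}
$$
For $u=0$, the work state at time $t$ therefore has the form
$$
S_r^{\alpha}\,\Gamma_c^{\beta}\,X_f^{\gamma a_\tau}\,\Psi_{\tau+\delta},
$$
where the bits $\alpha,\beta,\gamma,\delta$ depend only on $(j,e)$. Moreover $\delta=1$ exactly when $t\ge32\tau+9$. For $u=1$ the work state is $\Psi_{RC}$.

First prepare the binary clock with amplitudes proportional to $\sqrt{\mu_t}$, which is a product state. For $\tau'=0,\dots,RC-1$ in turn, apply $(I_{\tau'\bmod w})^{a_{\tau'}}$ conditioned on $t\ge32\tau'+9$. On that branch the pointer is known, so the instruction is a known gate on at most two qubits. The condition is a disjoint union of at most $K$ subcubes of clock values. This stage takes $\mathcal O(RCK)$ gates with at most $K$ controls each.

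Next, conditioned on $u=0$ and on $(j,e)$, apply the remaining factors in order:

- $X_f^{\gamma a_\tau}$, controlled on $\tau$, using $\mathcal O(RC)$ controlled gates;
- $\Gamma_c^\beta$, controlled on $c$, using $\mathcal O(C)$ controlled gates;
- $S_r^\alpha$, controlled on $r$, using $\mathcal O(RC)$ controlled gates.

A single-qubit gate with $K$ controls can be implemented exactly by $\mathcal O(K^2)$ two-qubit gates without ancillas [13]. The same bound holds for a controlled two-qubit gate, by decomposing it into $\mathcal O(1)$ single-qubit gates and CNOTs. Finally, $K-1$ CNOTs convert the clock to Gray code. The total is $\mathcal O(RCK^3)=\mathcal O(B\log^3L)$. ∎

**Proof of Lemma 5.** We treat the three parts of (4) in turn. The qubit $g_0$ is not an address qubit, so any operator on it is included in $h$.

*Input terms.* For each work qubit $i$, let $Q$ fix $g_1=\dots=g_{K-1}=0$ and take $h=P_0^{(g_0)}P_1^{(i)}$. This gives $M+\ell+3$ static terms.

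*Odd $t$.* Suppose that $t$ has exactly $\nu$ trailing ones, where $1\le\nu\le K-1$. Then $g(t)$ and $g(t+1)$ differ only in bit $\nu$, and both satisfy
$$
g_0=\dots=g_{\nu-2}=0,\qquad g_{\nu-1}=1. \tag{6}
$$
There are $2^{K-\nu-1}$ such values of $t$ and equally many such pairs of strings, so every pair occurs once.

Since $W_t=\mathbb 1$, the corresponding terms $A_t^\dagger A_t$ sum to the projector onto (6) times $\mathbb 1-X_{g_\nu}$, provided $\nu<K-1$. For $\nu=K-1$ we have $t=T/2-1$, and the last factor is instead $|\zeta\rangle\langle\zeta|$ with $|\zeta\rangle=|0\rangle-\mu^{-1/2}|1\rangle$. This gives $K-1$ moving terms.

*Even $t$.* Only $g_0$ changes, and its value at time $t$ is $y=j\bmod2$. The other clock bits are in bijection with $(u,\tau,j)$. Thus $A_t^\dagger A_t$ is the projector onto those values of $(u,\tau,j)$, multiplied by $h_j(W_t)$, where
$$
h_j(W)=\mathbb 1-|1-y\rangle\langle y|_{g_0}\otimes W-|y\rangle\langle1-y|_{g_0}\otimes W^\dagger\ \ge0 .
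$$
All terms with $u=1$ sum to the single static term $P_1^{(g_{K-1})}(\mathbb 1-X_{g_0})$.

For $u=0$ and fixed $j$, the step $V_{\tau,j}$ depends on at most one of $c$, $r$ and $\tau\bmod w$. Sum over all $\tau$ that share the relevant value. This gives $4C+4R+w+7$ groups. The clock projector of a group fixes $u=g_{K-1}$, the digits of $j$, and at most one further run of consecutive binary digits of $t$.

Fixing a run $t_p,\dots,t_q$ is equivalent to fixing $g_p,\dots,g_{q-1}$ together with the parity
$$
t_q=g_q\oplus\dots\oplus g_{K-1}.
$$
Each clock projector is therefore a pattern times at most two parity projectors $(\mathbb 1\pm Z_{g_q}\cdots Z_{g_{K-1}})/2$. These commute with $h_j(W)$, and we absorb them into $h$ at a cost of a factor four in cardinality.

Apart from the addressed swaps, every $W$ is a single Pauli string or acts on at most three qubits. The operator $h$ then has cardinality and norm $\mathcal O(1)$. Each of the two swap groups is split according to the value of the pointer, which is included in the pattern. This gives $2^\ell<2n$ terms per swap, in each of which $W$ acts on at most three qubits.

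The only moving terms among these groups are the $\ell$ pointer flips. In total there are $\mathcal O(M+R+w)=\mathcal O(m)$ static terms and $K-1+\ell$ moving terms. ∎

**Proof of Lemma 7.** For a pattern $q$ within one block, let $\widehat q$ be $P_1$ on its flag, with $\widehat q=\mathbb 1$ for the trivial pattern. A general pattern $Q$ is a product of at most $d$ such patterns, one per block. Let $\widehat Q$ be the product of their flag projectors. It has cardinality at most $2^d$ and $\|\widehat Q\|_1=1$, and it satisfies $\widehat Q\mathcal E=\mathcal EQ$.

*Static terms.* Take $\widetilde h=\widehat Q\otimes h\ge0$. Since $h$ preserves the value of every address qubit, $\widetilde h\mathcal E=\mathcal EQh$.

*Moving terms.* Let $i$ be the exceptional address qubit. Split $Q$ into at most $2^{b-1}$ patterns that fix every qubit of the block of $i$ except $i$ itself. It suffices to treat one of these. Write it as $Q'q$, where $q$ lies in that block and $Q'$ lies outside it.

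For $y\in\{0,1\}$, the pattern $q_y=qP_y^{(i)}$ specifies one basis string of the block. Let $D$ be the product of $X$ on qubit $i$ and on every flag whose value differs between these two strings. Put
$$
\pi_0=\widehat q_0(\mathbb 1-\widehat q_1),\qquad \pi_1=(\mathbb 1-\widehat q_0)\widehat q_1,\qquad e_{yz}=D^{y\oplus z}\pi_z .
$$
The Pauli string $D$ flips the flags of both $q_0$ and $q_1$, so $D\pi_0D=\pi_1$. Also $\pi_0\pi_1=0$. It follows that
$$
e_{yz}e_{y'z'}=\delta_{zy'}e_{yz'},\qquad e_{yz}^\dagger=e_{zy}.
$$
Thus $|y\rangle\langle z|\mapsto e_{yz}$ is a $*$-homomorphism. Evaluating on basis states gives $e_{yz}\mathcal E=\mathcal E\,q\,|y\rangle\langle z|_i$.

Write $h=\sum_{y,z}|y\rangle\langle z|_i\otimes h_{yz}$, and take
$$
\widetilde h=\widehat{Q'}\otimes\sum_{y,z}e_{yz}\otimes h_{yz}.
$$
The three factors act on disjoint sets of qubits. The sum is the image of $h\ge0$ under a $*$-homomorphism, so $\widetilde h\ge0$. Each $h_{yz}$ preserves the other address qubits, so $\widetilde h\mathcal E=\mathcal EQ'qh$. Each $e_{yz}$ has four Pauli terms with coefficients of modulus $1/4$, which gives the stated bounds.

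*Range of $\mathcal E$.* For each flag, factor its pattern as $q=q'P_y^{(i)}$, where $q'$ fixes one qubit fewer. Take the diagonal projector $(\widehat q-\widehat{q'}P_y^{(i)})^2$, which acts on at most three qubits. By induction on the support of $q$, a basis state is annihilated by all these projectors exactly when every flag is correct. ∎

**Proof of Lemma 8.** Let $\Lambda=2^\lambda$. For a word $z=(z_x)_{x\in\{0,1\}^\lambda}$ over the alphabet $\{0,\dots,q-1\}$, consider
$$
|\psi_z\rangle=\Lambda^{-1/2}\sum_x|x\rangle\,|\varphi_{z_x}\rangle\,|0\cdots0\rangle .
$$
First take $q=\lfloor n/3\rfloor$, and let $|\varphi_i\rangle$ be the $q$-qubit basis state with a single one in position $i$.

This state is prepared by unary iteration [20], as follows. Apply Hadamard gates to the register $x$. Traverse the binary tree of its prefixes depth first, using $\lambda$ scratch qubits. On entering and on leaving a node of depth $i$, toggle scratch qubit $i$, conditioned on the required value of $x_i$ and, if $i>1$, on scratch qubit $i-1$. At leaf $x$, the last scratch qubit equals one exactly on branch $x$, and a single CNOT prepares $|\varphi_{z_x}\rangle$ there.

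The traversal takes $\mathcal O(\Lambda)$ NOT, CNOT and Toffoli gates, each of which is an exact constant-size circuit over the stated gate set. Choose $\Lambda=\Theta(L)$, with $\Lambda\le L$, so that the total is at most $L$ gates. The circuit uses $2\lambda+q\le n$ qubits.

At most $2^\Lambda q^{\Lambda/2}$ words differ from a given word in fewer than $\Lambda/2$ positions. Greedy selection therefore gives at least $(q/4)^{\Lambda/2}$ words that pairwise differ in at least half their positions. The corresponding states have overlap at most $1/2$, and hence trace distance at least $\sqrt3/2>2\epsilon$. Their number is $2^{\Omega(L\log n)}$, which proves the lemma for the finite gate set.

For arbitrary gates, if $\lfloor1/(8\epsilon)\rfloor>n/3$, take instead $q=\lfloor1/(8\epsilon)\rfloor$ and
$$
|\varphi_i\rangle=\cos(8\epsilon i)|0\rangle+\sin(8\epsilon i)|1\rangle ,
$$
with a controlled rotation at each leaf. All angles lie in $[0,1]$. Two selected states then have overlap between $0$ and $(1+\cos8\epsilon)/2=\cos^24\epsilon$, so their trace distance is at least $\sin4\epsilon>2\epsilon$.

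Using the larger of the two alphabets gives $2^{\Omega(L\log(n/\epsilon))}$ states. This is $2^{\Omega(B)}$ when $L\le\operatorname{poly}(n)$. ∎
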